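\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\SNH}{S\!N^*\!H}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sob}[1]{H_{\mathrm{scl}}^{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}

\title[Improvements for eigenfunction averages]{Logarithmic improvements for eigenfunction averages:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

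\begin{document}

\begin{abstract}
Let $H$ be a submanifold, possibly a single point, of a compact Riemannian manifold. Canzani and Galkowski proved that the standard bound for the integral over $H$ of a Laplace eigenfunction of frequency $\lambda$ improves by a factor $\sqrt{\log\lambda}$ if geodesics do not return to $H$ with too many conjugate points. For sup-norms this only excludes maximal self-conjugacy. We give a short proof of their theorem, with the same hypotheses and the same quasimode estimate. It uses no geodesic beams, no covers by tubes, and no long time parametrix. Instead, we bound the autocorrelation of a single wave issuing from $H$ in terms of the volume of the set of rays that nearly return. The same bound yields their logarithmic improvement for arbitrary curves on surfaces with Anosov geodesic flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\geq2$ with no boundary, and let $H\subset M$ be a closed embedded submanifold of codimension $k$, with induced measure $\sigma_H$. Solutions of
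\[
(-\Delta_g-\lambda^2)\phi_\lambda=0,\qquad \|\phi_\lambda\|_{L^2(M)}=1,
\]
obey the bounds
\begin{equation}\label{e:standard}
\int_H\phi_\lambda\,d\sigma_H=O(\lambda^{\frac{k-1}{2}}),\qquad \|\phi_\lambda\|_{L^\infty(M)}=O(\lambda^{\frac{n-1}{2}});
\end{equation}
see \cite{Zel} and \cite{Hor}. Both are attained on the round sphere. They improve to little-$o$ bounds when few geodesics loop \cite{SZ,Wym,CG19}, and the second gains a factor $\sqrt{\log\lambda}$ in the absence of conjugate points \cite{Ber,Bon}. Canzani and Galkowski \cite{CG23} obtained this gain in both bounds from a hypothesis that involves only the geodesics returning to $H$. The purpose of this article is to give a short proof of their result.

We write $h=\lambda^{-1}$ and $\|u\|^2_{\sob{s}}:=\langle(1-h^2\Delta_g)^su,u\rangle_{L^2}$. A number $s\neq0$ is a \emph{conjugate time} of a unit speed geodesic $\gamma$ if a non-zero Jacobi field along $\gamma$ vanishes at $0$ and at $s$. Conjugate times are always counted with multiplicity, the multiplicity being the dimension of the space of such fields. For $V\subset M$ put
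\[
\mc{C}_V^{m,r,t}:=\big\{\gamma(t):\ \gamma(0)\in V,\ \gamma\text{ has at least $m$ conjugate times in }(t-r,t+r)\big\}.
\]
The following are Theorems 1 and 2 of \cite{CG23}. In both, $t_0$ and $a$ are arbitrary positive constants and $r_t:=a^{-1}e^{-at}$.

\begin{theorem}\label{t:sup}
Let $V\subset M$ satisfy $d(x,\mc{C}_x^{n-1,r_t,t})\geq r_t$ for every $x\in V$ and $t\geq t_0$. Then there are $C,h_0>0$ such that
\[
\|u\|_{L^\infty(V)}\leq Ch^{\frac{1-n}{2}}\bigg(\frac{\|u\|_{L^2}}{\sqrt{\log h^{-1}}}+\frac{\sqrt{\log h^{-1}}}{h}\|(-h^2\Delta_g-1)u\|_{\sob{\frac{n-3}{2}}}\bigg)
\]
whenever $0<h<h_0$ and $u\in\mc{D}'(M)$.
\end{theorem}

\begin{theorem}\label{t:avg}
Let $k>\frac{n+1}{2}$ and suppose that
\begin{equation}\label{e:hyp}
d\big(H,\mc{C}_H^{2k-n-1,r_t,t}\big)\geq r_t\qquad\text{for every }t\geq t_0.
\end{equation}
Then there is $C>0$, and for each $w\in C_c^\infty(H)$ there is $h_0>0$, such that
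\begin{equation}\label{e:goal}
\Big|\int_Hwu\,d\sigma_H\Big|\leq Ch^{\frac{1-k}{2}}\|w\|_\infty\bigg(\frac{\|u\|_{L^2}}{\sqrt{\log h^{-1}}}+\frac{\sqrt{\log h^{-1}}}{h}\|(-h^2\Delta_g-1)u\|_{\sob{\frac{k-3}{2}}}\bigg)
\end{equation}
whenever $0<h<h_0$ and $u\in\mc{D}'(M)$.
\end{theorem}

The only earlier proof known to us is the original one, which has three long components. The first is the geodesic beam estimate \cite[Theorem 11]{CG21}, obtained by splitting $u$ along thin tubes and controlling each piece up to the Ehrenfest time. The second sorts the tubes into good and bad ones with a quantitative implicit function theorem \cite[Section 2]{CG23}. The third finds conjugate points, with the correct multiplicity, by a Newton iteration and an induction on clusters of times \cite[Section 6]{CG23}.

We use none of these. The function $u$ is never localized in phase space. We propagate one explicit wave issuing from $H$, and one cutoff at each time shows that it becomes almost orthogonal to itself (Lemma~\ref{l:corr}). Since different times are treated separately, and only the volume of the returning set matters, there is no cover to construct. That volume is bounded by Fubini's theorem (Lemma~\ref{l:volume}), and the conjugate points come from the intermediate value theorem (Section~\ref{s:jacobi}). The only microlocal inputs are Sogge's short time parametrix and the symbol calculus to first order, both recalled in Section~\ref{s:inputs}.

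Several of the ideas have earlier sources. Isolating looping directions with a pseudodifferential cutoff is the method of \cite{Saf,SZ}. Volovoy \cite{Vol} used volumes of nearly periodic sets to improve the Weyl remainder, and the Duhamel argument in Lemma~\ref{l:corr} is the first step of the long time Egorov theorem \cite{BR}. From \cite{CG23} we keep the geometric plan of converting \eqref{e:hyp} into a rank bound for the exponential map, together with the dimension count behind the number $2k-n-1$. For recent logarithmic improvements under other hypotheses, proved with long time parametrices, see \cite{Bla,Zha}.

\subsection{A criterion in terms of looping sets}

We identify $TM$ with $T^*\!M$ through the metric, write $\pi$ for the projection to $M$, and use $d$ also for the Sasaki distance on $T^*\!M$. Let $p=\frac12|\xi|_g^2$, and let $\varphi_t=\exp(tH_p)$ be the geodesic flow. Composition with $\varphi_s$ is bounded on $C^N(\{|\xi|_g\leq2\})$ uniformly for $|s|\leq1$. By iteration, on this set,
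\begin{equation}\label{e:flow}
\|f\circ\varphi_t\|_{C^N}\leq C_Ne^{C_N|t|}\|f\|_{C^N},\qquad t\in\R.
\end{equation}

Fix $0<\tau<1$ with $2\tau$ smaller than the injectivity radius of $M$ and than the radius of a tubular neighborhood of $H$. Each point of
\[
\Omega:=\{x\in M:\ 0<d(x,H)<\tau\}
\]
is uniquely of the form $x=\exp_y(s\theta)$ with $(y,\theta)$ in the unit conormal bundle $\SNH$ and $0<s<\tau$. Set
\begin{equation}\label{e:iota}
\pi_H(x):=y,\qquad\psi(x):=s=d(x,H),\qquad\iota(x):=(x,d\psi(x))=\varphi_s(y,\theta).
\end{equation}
For $K\subset\Omega$ compact, $t\in\R$ and $0<\e\leq1$, define the \emph{looping set}
\begin{equation}\label{e:loop}
\mc{L}_K(t,\e):=\big\{x\in K:\ d\big(\varphi_t(\iota(x)),\iota(K)\big)<\e\big\}.
\end{equation}

\begin{definition}\label{d:sparse}
The set $K$ is \emph{sparsely looping} if, for some $B\geq1$ and one choice of sign,
\begin{equation}\label{e:sparse}
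\vol\mc{L}_K(\pm t,e^{-Bt})\leq Be^{-t/B}\qquad\text{for all }t\geq0.
\end{equation}
\end{definition}

Since $B$ may be increased, it is enough to check \eqref{e:sparse} for large $t$. All of the analysis in this article goes into the next statement.

\begin{theorem}\label{t:criterion}
Let $1\leq k\leq n$ and let $A\subset H$ be closed. Suppose that each point of $\pi_H^{-1}(A)\subset\Omega$ has a sparsely looping compact neighborhood. Then there is $C>0$, and for each $w\in C_c^\infty(H)$ supported in $A$ there is $h_0>0$, such that \eqref{e:goal} holds whenever $0<h<h_0$ and $u\in\mc{D}'(M)$.
\end{theorem}

\subsection{Manifolds with Anosov geodesic flow}

Theorem~\ref{t:criterion} also gives a short route to the results of \cite{CG23} on Anosov flows. For such a flow there is a continuous invariant splitting $T(S^*\!M)=E_+\oplus E_-\oplus\R H_p$ with
\[
|d\varphi_{\pm t}\bv|\leq Ce^{-ct}|\bv|,\qquad\bv\in E_\pm,\quad t\geq0.
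\]
Let $\mc{A}_H$ be the set of $\rho\in\SNH$ at which the two spaces $T_\rho(\SNH)\cap E_\pm(\rho)$ are both non-zero and together span $T_\rho(\SNH)$.

\begin{theorem}\label{t:anosov}
Suppose that the geodesic flow is Anosov, and that $A\subset H$ is closed and disjoint from $\pi(\mc{A}_H)$. Then the conclusion of Theorem~\ref{t:criterion} holds.
\end{theorem}

This is the Anosov case of \cite[Theorem 6]{CG23}, for closed $A$. On a surface $\SNH$ is one dimensional, so $\mc{A}_H$ is empty and \eqref{e:goal} holds for every closed embedded curve and every point. This is \cite[Theorem 3.A]{CG23}.

\begin{remark}
The article \cite{CG23} also has results on geodesic spheres, on manifolds without focal points, and on surfaces satisfying an integrated curvature condition. They are not needed for Theorems~\ref{t:sup} and~\ref{t:avg}, and we do not reprove them.
\end{remark}

\subsection{Outline of the paper}

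The two general tools come first: Theorem~\ref{t:criterion} in Section~\ref{s:analysis}, and a volume estimate in Section~\ref{s:volume}. They are combined in Section~\ref{s:main} to give Theorems~\ref{t:sup} and~\ref{t:avg}, using a fact about Jacobi fields whose proof is postponed to Section~\ref{s:jacobi}. Section~\ref{s:anosov} contains the proof of Theorem~\ref{t:anosov} and is not used elsewhere.

\subsection{Index of notation}

Positive constants $C,c$ may change from line to line and never depend on $h,t,\e,u$ or $w$. Dependence on $w$ is shown by a subscript. Lebesgue measure in a Euclidean space is written $|\cdot|$.
\begin{center}
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
$\pi_H,\psi,\iota$&\eqref{e:iota}&$\mc{L}_K(t,\e)$&\eqref{e:loop}&$B$&\eqref{e:sparse}\\
$\chi$&\eqref{e:sogge}&$K_0$&Lemma~\ref{l:wave}&$W_y$&\eqref{e:Wy}
\end{tabular}
\end{center}

\section{Autocorrelation of an outgoing wave: Proof of Theorem~\ref{t:criterion}}\label{s:analysis}

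\subsection{Preliminaries}\label{s:inputs}

We use two textbook results. Neither involves long times.

The first is Sogge's parametrix \cite[Lemma 5.1.3 and its proof]{Sog}; see also \cite[Lemma 2.3]{BGT} and \cite[Lemma 3.5]{Zha}. Let $\chi\in\mc{S}(\R)$ have $\chi(0)=1$ and $\supp\hat\chi\subset(s_0,2s_0)$, with $s_0>0$ small enough in terms of $(M,g)$ and $\tau$. Then there are $0<\tau_1<\tau_2<\tau$ such that, uniformly on $M\times M$,
\begin{equation}\label{e:sogge}
\chi\big(h^{-1}-\sqrt{-\Delta_g}\big)(x,y)=h^{\frac{1-n}{2}}e^{id(x,y)/h}\alpha_h(x,y)+O(h^\infty),
\end{equation}
where $\alpha_h$ is bounded in $C^\infty(M\times M)$ and supported in $\{\tau_1\leq d(x,y)\leq\tau_2\}$.

The second is the first order semiclassical calculus \cite[Chapters 3, 4 and 14]{Zwo}. Fix a quantization $\Op_h$ built from a finite atlas, symmetrized so that real symbols give self-adjoint operators. There is $N_0$, depending only on $n$, such that for $0<h\leq1$ and every real smooth $q$ supported in $\{|\xi|_g\leq2\}$,
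\begin{gather}
\big\|\tfrac ih\big[-\tfrac12h^2\Delta_g,\Op_h(q)\big]-\Op_h(H_pq)\big\|_{L^2\to L^2}\leq Ch\|q\|_{C^{N_0}},\label{e:commutator}\\
\big\|\Op_h(q)(be^{i\psi/h})-(q\circ\iota)\,be^{i\psi/h}\big\|_{L^2}\leq C_bh\|q\|_{C^{N_0}},\qquad b\in C_c^\infty(\Omega).\label{e:action}
\end{gather}
The constant $C_b$ is controlled by finitely many derivatives of $b$, and of $\psi$ near $\supp b$. To see \eqref{e:action}, write $\psi(x)-\psi(y)=(x-y)\cdot\Psi(x,y)$ in a chart, with $\Psi(x,x)=d\psi(x)$, and translate $\xi$ by $\Psi$. The estimate is then the leading term of stationary phase for the quadratic phase $(x-y)\cdot\xi$.

\subsection{The outgoing wave}

We first replace the measure $w\,d\sigma_H$ by a smooth wave.

\begin{lemma}\label{l:wave}
There are functions $\beta_h$, bounded in $C^\infty(M)$ and supported in the shell $K_0:=\{\tau_1\leq\psi\leq\tau_2\}$, such that for all $w\in C_c^\infty(H)$, uniformly on $M$,
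\[
h^{\frac{k-1}{2}}\chi\big(h^{-1}-\sqrt{-\Delta_g}\big)(w\,d\sigma_H)=\beta_h\,(w\circ\pi_H)\,e^{i\psi/h}+O_w(h).
\]
\end{lemma}

\begin{proof}
By \eqref{e:sogge}, the left side at $x$ is
\[
h^{-\frac{n-k}{2}}\int_He^{id(x,y)/h}\alpha_h(x,y)w(y)\,d\sigma_H(y)+O_w(h^\infty).
\]
If $k=n$ there is nothing more to prove. Otherwise, consider the pairs $(x,y)\in M\times H$ with $0<d(x,y)<\tau$, a compact subset of which supports the amplitude. The phase is stationary in $y$ exactly when the short geodesic from $y$ to $x$ is normal to $H$. This means that $x\in\Omega$ and $y=\pi_H(x)$, and the critical value is $\psi(x)$. The critical point is non-degenerate, since the tubular neighborhood contains no focal point along these geodesics. Stationary phase in the $n-k$ variables $y$, with $x$ as a parameter, gives the result.
\end{proof}

The next lemma is the main step. Let $U(t):=e^{ith\Delta_g/2}$.

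\begin{lemma}\label{l:corr}
There is $N\geq1$, depending only on $(M,g)$, with the following property. Let $K\subset\Omega$ be compact, let $b$ be smooth and supported in $K$, and put $v=be^{i\psi/h}$. Then for $t\in\R$ and $0<\e,h\leq1$,
\[
|\langle U(t)v,v\rangle|\leq C\|b\|_\infty^2\big(\vol\mc{L}_K(t,\e)\big)^{\frac12}+C_b\,h\,e^{N|t|}\e^{-N}.
\]
\end{lemma}

\begin{proof}
Choose $0\leq q\leq1$ equal to $1$ on $\iota(K)$, supported in the open $\e$-neighborhood of $\iota(K)$, and with $\|q\|_{C^{N_0}}\leq C\e^{-N_0}$. By \eqref{e:commutator},
\[
\Big\|\frac{d}{ds}\,U(-s)\Op_h(q\circ\varphi_{t-s})U(s)\Big\|_{L^2\to L^2}\leq Ch\|q\circ\varphi_{t-s}\|_{C^{N_0}}.
\]
Integrating from $0$ to $t$ and using \eqref{e:flow}, we find, for a suitable $N$,
\[
\big\|\Op_h(q)U(t)-U(t)\Op_h(q\circ\varphi_t)\big\|_{L^2\to L^2}\leq Che^{N|t|}\e^{-N}.
\]
Now apply \eqref{e:action} to $q$, then this bound, and then \eqref{e:action} to $q\circ\varphi_t$. Up to errors of size $C_bhe^{N|t|}\e^{-N}$,
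\[
\langle U(t)v,v\rangle\equiv\langle U(t)v,\Op_h(q)v\rangle\equiv\langle U(t)\Op_h(q\circ\varphi_t)v,v\rangle\equiv\big\langle U(t)[(q\circ\varphi_t\circ\iota)v],v\big\rangle.
\]
The function in square brackets is bounded by $\|b\|_\infty$ and vanishes outside $\mc{L}_K(t,\e)$. Since $U(t)$ is unitary, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:criterion}}

We may assume that $\|w\|_\infty=1$. Let $\{\phi_j\}$ be a real orthonormal basis of eigenfunctions, with frequencies $\lambda_j$, and put
\[
\mu_j:=\int_Hw\phi_j\,d\sigma_H,\qquad L:=\log h^{-1}.
\]

\noindent\emph{Step 1: Spectral windows.} We claim that for all $\lambda$ larger than some $\lambda_w$,
\begin{equation}\label{e:window}
\sum_{|\lambda_j-\lambda|\leq1/\log\lambda}|\mu_j|^2\leq C\frac{\lambda^{k-1}}{\log\lambda}.
\end{equation}
Let $h=\lambda^{-1}$, and let $\Pi$ be the orthogonal projector onto the span of the $\phi_j$ in this sum. The wave in Lemma~\ref{l:wave} is supported in the compact set $K_0\cap\pi_H^{-1}(A)$. A finite partition of unity, independent of $h$ and $w$, splits it into waves $v=be^{i\psi/h}$, each supported in a sparsely looping set. Here $\|b\|_\infty\leq C$, and $b$ is bounded in $C^\infty$ for fixed $w$. Since $|\chi|\geq\frac12$ on $[-1/L,1/L]$ for small $h$, it suffices to prove $\|\Pi v\|_{L^2}^2\leq C/L$ for each such $v$.

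Take $\e=e^{-B|t|}$ in Lemma~\ref{l:corr}. The function $|\langle U(t)v,v\rangle|$ is even, so with either sign in \eqref{e:sparse},
\[
|\langle U(t)v,v\rangle|\leq Ce^{-|t|/(2B)}+C_whe^{N(1+B)|t|},\qquad t\in\R.
\]
Set $T:=L/(2N(1+B))$. The operator $e^{it/(2h)}U(t)$ multiplies $\phi_j$ by $e^{it(1-h^2\lambda_j^2)/(2h)}$. If $|\lambda_j-\lambda|\leq1/L$ and $0\leq t\leq T$, the exponent has modulus at most $2T/L\leq1$, so the multiplier has real part at least $\frac12$. Therefore
\[
\tfrac14\|\Pi v\|_{L^2}^2\leq\Big\|\frac1T\int_0^Te^{it/(2h)}U(t)v\,dt\Big\|_{L^2}^2\leq\frac1T\int_{-T}^T|\langle U(t)v,v\rangle|\,dt\leq\frac{C+C_wh^{\frac12}}{T}.
\]
This proves \eqref{e:window}.

\medskip
\noindent\emph{Step 2: Quasimodes.} We may assume that the right side of \eqref{e:goal} is finite. Then the expansion $u=\sum u_j\phi_j$ converges in $H^{\frac{k+1}{2}}(M)$, and it can be restricted to $H$ term by term. With
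\[
\omega_j:=L^{-1}+Lh^{-2}(h^2\lambda_j^2-1)^2(1+h^2\lambda_j^2)^{\frac{k-3}{2}},
\]
the Cauchy--Schwarz inequality gives
\[
\Big|\int_Hwu\,d\sigma_H\Big|^2=\Big|\sum_ju_j\mu_j\Big|^2\leq\Big(\frac{\|u\|_{L^2}^2}{L}+\frac{L}{h^2}\|(-h^2\Delta_g-1)u\|^2_{\sob{\frac{k-3}{2}}}\Big)\sum_j\frac{|\mu_j|^2}{\omega_j}.
\]
It remains to bound the last sum by $Ch^{1-k}$.

For $\frac12\leq h\lambda_j\leq2$ we have $\omega_j\geq cL^{-1}(1+L^2|\lambda_j-h^{-1}|^2)$. Cut this range into intervals of length $1/L$. By \eqref{e:window}, for small $h$ it contributes at most
\[
C\sum_{l\in\mathbb{Z}}\frac{L}{1+l^2}\cdot\frac{h^{1-k}}{L}\leq Ch^{1-k}.
\]
For the other $j$ we have $\omega_j\geq ch^{-2}(1+h\lambda_j)^{k+1}$. Summing \eqref{e:window} gives $\sum_{\lambda_j\leq R}|\mu_j|^2\leq C_wR^k$ for $R\geq1$. So these $j$ contribute at most
\[
C_wh^2\sum_{l\geq0}2^{-l(k+1)}(2^l/h)^k\leq C_wh^{2-k},
\]
which is less than $h^{1-k}$ for $h<h_0(w)$.\qed

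\begin{remark}\label{r:uniform}
Let $H=\{x\}$ and $w=1$, and suppose that $K_0$ itself is sparsely looping. Then $C$ and $h_0$ depend only on $(M,g)$ and $B$. Indeed, $\tau$ and $\chi$ can be chosen independently of $x$, and no partition of unity is needed. The derivatives of $\beta_h=\alpha_h(\cdot,x)$, and of $\psi=d(\cdot,x)$ near $K_0$, are bounded uniformly in $x$. Hence $C$ and $\lambda_w$ in \eqref{e:window} are uniform. Finally, the finitely many $\mu_j=\phi_j(x)$ with $\lambda_j\leq\lambda_w$ are bounded uniformly in $x$.
\end{remark}

\section{Maps of large rank and volumes of preimages}\label{s:volume}

The following elementary lemma is used to estimate looping sets. The power of $R$ is unimportant: in our applications $R$ is of size $e^{Ct}$, while $\e=e^{-Bt}$ with $B$ as large as we please.

\begin{lemma}\label{l:volume}
Let $1\leq\nu\leq l$, $R\geq1$ and $\e>0$. Let $D\subset\R^l$ be a ball of radius at most $R$, and let $F$ be a $C^2$ map from $D$ to a Euclidean space, with $\|d^2F\|\leq R$. Let $W\subset D$ be measurable with $\diam F(W)\leq\e$. Suppose that for each $\eta\in W$ there is a $\nu$-dimensional subspace on which $|dF(\eta)\xi|\geq|\xi|/R$. Then
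\[
|W|\leq C_lR^{4l}\e^\nu.
\]
\end{lemma}

\begin{proof}
A cubical grid cuts $D$ into at most $C_lR^{3l}$ convex pieces of diameter at most $1/(2R^2)$. Let $Q$ be a piece containing a point $\eta_0\in W$, and let $E$ be the subspace given at $\eta_0$. On $Q$ we have $\|dF-dF(\eta_0)\|\leq1/(2R)$, and hence
\[
|F(\eta)-F(\eta')|\geq\frac{|\eta-\eta'|}{2R}\qquad\text{if }\eta,\eta'\in Q\text{ and }\eta-\eta'\in E.
\]
So each translate of $E$ meets $W\cap Q$ in a set of diameter at most $2R\e$. By Fubini's theorem $|W\cap Q|\leq C_l(R\e)^\nu$. Now sum over $Q$.
\end{proof}

\section{Few conjugate points: Proof of Theorems~\ref{t:sup} and~\ref{t:avg}}\label{s:main}

We shall apply Lemma~\ref{l:volume} to the exponential map. Its rank is controlled by the following version of \cite[Proposition 6.1]{CG23}, which we prove in Section~\ref{s:jacobi}.

\begin{proposition}\label{p:jacobi}
There are $0<\delta_0<1$ and $C>0$, depending only on $(M,g)$, with the following property. Let $\gamma(s)=\exp_y(s\theta)$ be a unit speed geodesic, $\ell\geq1$ and $0<\delta\leq\delta_0$. Suppose that $\ell$ is not a conjugate time, and that there are at most $m$ conjugate times in $(\ell-\delta,\ell+\delta)$. Then
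\[
|(d\exp_y)_{\ell\theta}\,\xi|\geq\delta e^{-C\ell}|\xi|
\]
for all $\xi$ in a subspace of $T_yM$ of codimension at most $m$.
\end{proposition}

This gives a bound on the looping sets that is linear in $\e$.

\begin{proposition}\label{p:loop}
Under the hypotheses of Theorem~\ref{t:avg}, there is $C>0$ such that
\[
\vol\mc{L}_K(t,\e)\leq Ce^{Ct}\e
\]
for all compact $K\subset\Omega$, $t\geq t_0+3$ and $0<\e\leq1$. If $H$ is a point, $C$ depends only on $(M,g)$ and $a$.
\end{proposition}

\begin{proof}
Let $\exp_y(s\theta)\in\mc{L}_K(t,\e)$. Then $\varphi_{t+s}(y,\theta)$ lies within $\e$ of $\varphi_{s'}(\SNH)$ for some $0<s'<\tau$. Flowing back for time $s'$, we see that $\exp_y((t+s-s')\theta)$ lies within $C\e$ of $H$. Hence, for a constant $C_0$ depending only on $(M,g)$, the ray through $\theta$ contains a segment of length $2\e$ inside
\begin{equation}\label{e:Wy}
W_y:=\big\{\eta\in N_yH:\ t-2\leq|\eta|\leq t+2,\ \ d(\exp_y\eta,H)\leq C_0\e\big\}.
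\end{equation}
By polar coordinates in the normal space $N_yH\simeq\R^k$, the directions $\theta$ with this property form a set of measure at most $|W_y|/\e$. On $\Omega$ the Riemannian volume is at most $C\,ds\,d\theta\,d\sigma_H(y)$, so
\begin{equation}\label{e:polar}
\vol\mc{L}_K(t,\e)\leq C\e^{-1}\sup_{y\in H}|W_y|.
\end{equation}

Put $\delta:=\min(\delta_0,r_{t+2})$. We may assume that $C_0\e<\delta$, since otherwise $\e\geq ce^{-at}$ and the proposition is trivial. Let $\ell\theta\in W_y$ with $|\theta|=1$. Then $\ell\geq t_0+1$ and $d(\exp_y(\ell\theta),H)<\delta\leq r_\ell$. By \eqref{e:hyp}, the geodesic in the direction $\theta$ has at most $2k-n-2$ conjugate times in $(\ell-\delta,\ell+\delta)$. Conjugate times along a geodesic are isolated, so after removing a null set from $W_y$ we may assume that $\ell$ is not one of them. Intersecting the subspace from Proposition~\ref{p:jacobi} with $N_yH$, we find that $(d\exp_y)_{\ell\theta}$ is bounded below by $ce^{-Ct}$ on a subspace of $N_yH$ of dimension
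\[
\nu:=k-(2k-n-2)=(n-k)+2.
\]

Embed $M$ in a Euclidean space, and let $F$ be the restriction of $\exp_y$ to the ball of radius $t+2$ in $N_yH$. Since $F(\eta)=\pi\circ\varphi_{t+2}(y,\eta/(t+2))$, the bound \eqref{e:flow} gives $\|d^2F\|\leq Ce^{Ct}$. The $C_0\e$-neighborhood of $H$ is covered by at most $C\e^{-(n-k)}$ balls of diameter $\e$. Apply Lemma~\ref{l:volume}, with $R=Ce^{Ct}$, to the part of $W_y$ that is mapped into each ball. This gives
\[
|W_y|\leq C\e^{-(n-k)}e^{Ct}\e^{\nu}=Ce^{Ct}\e^2,
\]
and \eqref{e:polar} completes the proof. When $H$ is a point, no constant above depends on which point it is.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:avg}}]
Take $\e=e^{-Bt}$ in Proposition~\ref{p:loop}, with $B$ large in terms of $C$, $t_0$ and $\vol M$. This shows that every compact $K\subset\Omega$ is sparsely looping. Now apply Theorem~\ref{t:criterion} with $A=H$.
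\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:sup}}]
For $x\in V$, the submanifold $H=\{x\}$ satisfies \eqref{e:hyp} with $k=n$. The constant $B$ just obtained depends only on $(M,g)$, $a$ and $t_0$. By Remark~\ref{r:uniform}, the bound \eqref{e:goal} for $|u(x)|$ holds with $C$ and $h_0$ independent of $x\in V$.
\end{proof}

\section{Anosov geodesic flow: Proof of Theorem~\ref{t:anosov}}\label{s:anosov}

As in \cite{CG19,CG23}, we use two mechanisms: a returning front is either transverse to the original one, or its volume has changed exponentially. In \cite{CG23} the second requires an iterated construction of covers. Here it is a change of variables, much as in the study of exact returns in \cite{Saf,WX}.

The contact form $\xi\,dx$ on $S^*\!M$ is invariant under the flow, so its kernel is $E_+\oplus E_-$. It vanishes on $\SNH$. Thus, for $x=\exp_y(s\theta)\in\Omega$,
\[
d\iota(T_xM)=\bT_x\oplus\R H_p,\qquad\bT_x:=d\varphi_s\big(T_{(y,\theta)}\SNH\big)\subset E_+\oplus E_-.
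\]
We write $\bv_\pm$ for the components of $\bv\in E_+\oplus E_-$. Fix $x_0\in\pi_H^{-1}(A)$ and let $N_\pm:=\bT_{x_0}\cap E_\pm$. By hypothesis and the invariance of $E_\pm$, at least one of the following holds:
\[
N_+=\{0\},\qquad N_-=\{0\},\qquad N_+\oplus N_-\neq\bT_{x_0}.
\]
By Theorem~\ref{t:criterion}, it suffices to show that a small closed coordinate ball $K$ centered at $x_0$ is sparsely looping.

Let $G\in C^\infty(T^*\!M;\R^n)$ equal $\xi-d\psi(x)$ over a neighborhood of $K$. There $(\pi,G)$ is a coordinate system on $T^*\!M$, in which $\iota(\Omega)=\{G=0\}$. Put $\Phi_t:=\varphi_t\circ\iota$. By \eqref{e:flow} there is $\Lambda>0$ such that, for $t\geq0$, the first two derivatives of $\Phi_t$ on $K$ are $O(e^{\Lambda t})$ and
\begin{equation}\label{e:lower}
d(\Phi_t(x),\Phi_t(x'))\geq ce^{-\Lambda t}|x-x'|,\qquad|d\Phi_t\,\xi|\geq ce^{-\Lambda t}|\xi|.
\end{equation}
These bounds persist when $K$ is shrunk. With $\e=e^{-Bt}$, consider the nearly tangent returns
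\[
Z_t:=\big\{x\in\mc{L}_K(t,\e):\ \|d(G\circ\Phi_t)(x)\|\leq e^{-2\Lambda t}\big\}.
\]
On $\mc{L}_K(t,\e)$ we have $|G\circ\Phi_t|\leq C\e$. Lemma~\ref{l:volume}, with $F=G\circ\Phi_t$ and $\nu=1$, gives
\[
\vol\big(\mc{L}_K(t,\e)\setminus Z_t\big)\leq Ce^{Ct}\e\leq Ce^{-t}
\]
once $B>3\Lambda$ is fixed large enough. It remains to show that $\vol Z_t\leq Ce^{-ct}$ for large $t$. By \eqref{e:lower},
\begin{equation}\label{e:tangent}
|dG\,\bv|\leq Ce^{-\Lambda t}|\bv|\qquad\text{for }x\in Z_t\text{ and }\bv\in d\Phi_t(T_xM).
\end{equation}

\medskip
\noindent\emph{Case 1: $N_+=\{0\}$.} For $K$ small, every $\bv\in\bT_x$ with $x\in K$ satisfies $|\bv_-|\geq c|\bv|$, and therefore $|d\varphi_t\bv|\geq ce^{ct}|\bv|$. The field $H_p$ is invariant and uniformly transverse to $E_+\oplus E_-$. So $\Phi_t$ expands $n$-dimensional volume by a factor of at least $ce^{ct}$. For large $t$, the vectors in \eqref{e:tangent} satisfy $|d\pi\,\bv|\geq c|\bv|$. Hence $X_t:=\pi\circ\Phi_t$ satisfies
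\[
|\det dX_t|\geq ce^{ct},\qquad|dX_t\,\xi|\geq ce^{-\Lambda t}|\xi|\qquad\text{on }Z_t.
\]
Moreover, $X_t$ is injective on $Z_t$ for large $t$. Indeed, if $x,x'\in Z_t$ have the same image, then $d(\Phi_t(x),\Phi_t(x'))\leq C\e$, and so $|x-x'|\leq Ce^{\Lambda t}\e$ by \eqref{e:lower}. Taylor's formula gives
\[
0=|X_t(x)-X_t(x')|\geq\big(ce^{-\Lambda t}-Ce^{2\Lambda t}\e\big)|x-x'|,
\]
which forces $x=x'$ because $B>3\Lambda$. Changing variables, we obtain $ce^{ct}\vol Z_t\leq\vol M$.

\medskip
\noindent\emph{Case 2: $N_-=\{0\}$.} The same argument with $\varphi_{-t}$ in place of $\varphi_t$ proves \eqref{e:sparse} with the negative sign.

\medskip
\noindent\emph{Case 3: $N_+\oplus N_-\neq\bT_{x_0}$.} We claim that $Z_t$ is empty for $K$ small and $t$ large. If not, there are $t_j\to\infty$ and $x_j\to x_0$ such that $\Phi_{t_j}(x_j)\to\iota(x_0)$ and the bound \eqref{e:tangent} holds at $(t_j,x_j)$. Let $\mathbf{W}$ be a complement of $N_+$ in $\bT_{x_0}$, and choose subspaces $\mathbf{W}_j\subset\bT_{x_j}$ converging to $\mathbf{W}$. Since $\mathbf{W}\cap E_+=\{0\}$, we have $|\bv_+|\leq C|\bv_-|$ on $\mathbf{W}_j$ for large $j$. Hence $|\bv_+|\leq Ce^{-ct_j}|\bv_-|$ on $d\varphi_{t_j}\mathbf{W}_j$. A subsequential limit of the spaces $d\varphi_{t_j}\mathbf{W}_j$ therefore lies in $E_-(\iota(x_0))$. By \eqref{e:tangent} it also lies in $\ker dG=\bT_{x_0}\oplus\R H_p$, and so it lies in $N_-$. Thus
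\[
\dim N_-\geq\dim\mathbf{W}=\dim\bT_{x_0}-\dim N_+,
\]
a contradiction.\qed

\section{On Jacobi fields and nearby conjugate points}\label{s:jacobi}

We finish by proving Proposition~\ref{p:jacobi}. Like \cite[Section 6]{CG23}, we study the large eigenvalues of the Riccati matrix used by Green \cite{Gre} and Eberlein \cite{Ebe}. In the manner of Sturm comparison, we compare it with the Riccati matrices that have a pole near $\ell$. Each large eigenvalue then produces a conjugate time, and multiplicities require no separate argument.

\begin{proof}[{\bf Proof of Proposition~\ref{p:jacobi}}]
In a parallel orthonormal frame along $\gamma$, the Jacobi equation is $Y''+\mc{R}Y=0$, where $\mc{R}$ is a symmetric $n\times n$ matrix bounded in terms of $(M,g)$. Let $J_s$ be the matrix solution with $J_s(s)=0$ and $J_s'(s)=\Id$. Whenever $J_s(\ell)$ is invertible, put
\[
S_s:=J_s'(\ell)J_s(\ell)^{-1}.
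\]
This matrix is symmetric, because the Wronskian $J_s^TJ_s'-(J_s')^TJ_s$ is constant and vanishes at $s$. A Jacobi field $Y$ vanishes at $s$ if and only if $Y'(\ell)=S_sY(\ell)$. Since $\ell$ is not a conjugate time, $S_0$ is defined, and
\begin{equation}\label{e:mult}
\text{the multiplicity of $s$ as a conjugate time is }\dim\ker(S_0-S_s).
\end{equation}
By Taylor's formula, $J_s(\ell)=(\ell-s)(\Id+O(|\ell-s|^2))$ and $J_s'(\ell)=\Id+O(|\ell-s|^2)$ as $s\to\ell$. So there is $0<\delta_0<1$, depending only on $(M,g)$, such that $S_s$ is defined and
\[
\big\|S_s-(\ell-s)^{-1}\Id\big\|\leq1\qquad\text{for }0<|s-\ell|\leq\delta_0.
\]

Let $\kappa_j$ and $\kappa_j(s)$ be the eigenvalues of $S_0$ and of $S_0-S_s$, in increasing order. For $0<|s-\ell|\leq\delta_0$, the function $\kappa_j(s)$ is continuous, and the min-max principle gives
\[
\Big|\kappa_j(s)-\kappa_j-\frac{1}{s-\ell}\Big|\leq1.
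\]
If $\kappa_j<-2/\delta$, then $\kappa_j(\ell+\delta)<0$, while $\kappa_j(s)\to+\infty$ as $s\downarrow\ell$. So $\kappa_j(s)$ has a zero in $(\ell,\ell+\delta)$. Likewise, if $\kappa_j>2/\delta$, it has a zero in $(\ell-\delta,\ell)$. By \eqref{e:mult}, the multiplicity of $s$ is the number of indices $j$ with $\kappa_j(s)=0$. Hence $|\kappa_j|>2/\delta$ for at most $m$ indices.

Let $E'$ be the span of the remaining eigenvectors of $S_0$. Then $E:=J_0(\ell)^{-1}E'$ has codimension at most $m$. For $\xi\in E$, the Jacobi field $Y=J_0\xi$ satisfies $|Y'(\ell)|\leq2\delta^{-1}|Y(\ell)|$. By Gr\"onwall's inequality,
\[
|\xi|=|Y'(0)|\leq e^{C\ell}\big(|Y(\ell)|+|Y'(\ell)|\big)\leq3\delta^{-1}e^{C\ell}|Y(\ell)|.
\]
Since $Y(\ell)=\ell\,(d\exp_y)_{\ell\theta}\,\xi$ and $\ell\geq1$, the proposition follows after increasing $C$.
\end{proof}

\begin{thebibliography}{Wym19}

\bibitem[B\'er77]{Ber}
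P.~H. B\'erard.
\newblock On the wave equation on a compact Riemannian manifold without conjugate points.
\newblock {\em Math. Z.}, 155:249--276, 1977.

\bibitem[Bla26]{Bla}
M.~D. Blair.
\newblock Nonconcentration of eigenfunctions in microlocal Kakeya--Nikodym norms: a phase space approach.
\newblock arXiv:2607.28882, 2026.

\bibitem[Bon17]{Bon}
Y.~Bonthonneau.
\newblock The $\Theta$ function and the Weyl law on manifolds without conjugate points.
\newblock {\em Doc. Math.}, 22:1275--1283, 2017.

\bibitem[BR02]{BR}
A.~Bouzouina and D.~Robert.
\newblock Uniform semiclassical estimates for the propagation of quantum observables.
\newblock {\em Duke Math. J.}, 111:223--252, 2002.

\bibitem[BGT05]{BGT}
N.~Burq, P.~G\'erard, and N.~Tzvetkov.
\newblock Multilinear eigenfunction estimates and global existence for the three dimensional nonlinear Schr\"odinger equations.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 38:255--301, 2005.

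\bibitem[CG19]{CG19}
Y.~Canzani and J.~Galkowski.
\newblock On the growth of eigenfunction averages: microlocalization and geometry.
\newblock {\em Duke Math. J.}, 168:2991--3055, 2019.

\bibitem[CG21]{CG21}
Y.~Canzani and J.~Galkowski.
\newblock Eigenfunction concentration via geodesic beams.
\newblock {\em J. Reine Angew. Math.}, 775:197--257, 2021. arXiv:1903.08461.

\bibitem[CG23]{CG23}
Y.~Canzani and J.~Galkowski.
\newblock Improvements for eigenfunction averages: an application of geodesic beams.
\newblock {\em J. Differential Geom.}, 124:443--522, 2023. arXiv:1809.06296.

\bibitem[Ebe73]{Ebe}
P.~Eberlein.
\newblock When is a geodesic flow of Anosov type? I.
\newblock {\em J. Differential Geom.}, 8:437--463, 1973.

\bibitem[Gre58]{Gre}
L.~W. Green.
\newblock A theorem of E. Hopf.
\newblock {\em Michigan Math. J.}, 5:31--34, 1958.

\bibitem[H\"or68]{Hor}
L.~H\"ormander.
\newblock The spectral function of an elliptic operator.
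\newblock {\em Acta Math.}, 121:193--218, 1968.

\bibitem[Saf88]{Saf}
Yu.~G. Safarov.
\newblock Asymptotics of a spectral function of a positive elliptic operator without a nontrapping condition.
\newblock {\em Funct. Anal. Appl.}, 22:213--223, 1988.

\bibitem[Sog93]{Sog}
C.~D. Sogge.
\newblock {\em Fourier integrals in classical analysis}, volume 105 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 1993.

\bibitem[SZ02]{SZ}
C.~D. Sogge and S.~Zelditch.
\newblock Riemannian manifolds with maximal eigenfunction growth.
\newblock {\em Duke Math. J.}, 114:387--437, 2002.

\bibitem[Vol90]{Vol}
A.~V. Volovoy.
\newblock Improved two-term asymptotics for the eigenvalue distribution function of an elliptic operator on a compact manifold.
\newblock {\em Comm. Partial Differential Equations}, 15:1509--1563, 1990.

\bibitem[Wym19]{Wym}
E.~L. Wyman.
\newblock Looping directions and integrals of eigenfunctions over submanifolds.
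\newblock {\em J. Geom. Anal.}, 29:1302--1319, 2019.

\bibitem[WX22]{WX}
E.~L. Wyman and Y.~Xi.
\newblock A two term Kuznecov sum formula.
\newblock arXiv:2204.13525, 2022.

\bibitem[Zel92]{Zel}
S.~Zelditch.
\newblock Kuznecov sum formulae and Szeg\H{o} limit formulae on manifolds.
\newblock {\em Comm. Partial Differential Equations}, 17:221--260, 1992.

\bibitem[Zha26]{Zha}
C.~Zhang.
\newblock Sharp logarithmic improvements for spectral projections.
\newblock arXiv:2612.01971, 2026.

\bibitem[Zwo12]{Zwo}
M.~Zworski.
\newblock {\em Semiclassical analysis}, volume 138 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
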